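\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\re}{\operatorname{Re}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[The range of Schur positivity]{The range of Schur positivity for complements of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Budur formed power series $c^{(j)}_t$ from the Betti numbers $b_i$ of an arrangement complement. He proved that the Schur polynomials in their coefficients are non-negative in weights below the codimension $q_j$ of the $j$-th resonance variety. We find the true range. For every indecomposable arrangement, the first negative Schur polynomial has weight comparable to $b_j$, with constants depending only on $j$. This weight is at least a constant times $(q_j)^j$. When $q_{j-1}$ tends to infinity, it is asymptotic to $b_j/j$ for odd $j$, to $b_2$ for $j=2$, and to $2b_j/(j-1)$ for even $j\ge4$.
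\end{abstract}

\maketitle

\section{Introduction}

The Betti numbers of the complement of a hyperplane arrangement satisfy the linear bounds of Dowling-Wilson \cite{DW} and the log concavity inequalities of Huh \cite{H}. Budur \cite{B} found inequalities of higher degree, by applying the vector bundle method of Lazarsfeld-Popa \cite{LP} to a linear resolution of Eisenbud-Popescu-Yuzvinsky \cite{EPY}. His inequalities come from Chern classes on a projective space avoiding a resonance variety, so their degree is less than the number of hyperplanes. We show that in general they continue far beyond this point, and we determine where they stop.

\medskip
Let $D$ be a central, essential, indecomposable arrangement of $d$ hyperplanes in $\bC^n$. Put $U=\bP^{n-1}-\bP(D)$ and $b_i=\dim H^i(U)$, with complex coefficients. Let $q_i$ be the codimension in $H^1(U)$ of the resonance variety
$$R^i(U)=\{v\in H^1(U)\mid H^i(H^\bullet(U),v\cup\cdot)\ne0\}.$$
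By \cite{EPY}, $R^i(U)\subset R^{i+1}(U)$ for $i<n-1$, so $d-1=q_0\ge q_1\ge\ldots\ge q_{n-2}$. For $0<j<n-1$ let
$$c^{(j)}_t=\prod_{k=1}^{j+1}(1-kt)^{(-1)^kb_{j+1-k}}=\sum_{i\ge0}c_i^{(j)}t^i .$$
A partition $\lambda$ gives the Schur polynomial $s_\lambda=\det(c^{(j)}_{\lambda_i-i+k})_{i,k}$, of weight $|\lambda|$. Define
\begin{align*}
w_j&=\min\{|\lambda|\mid s_\lambda<0\},\\
L_j&=\sup\{m\mid c_0^{(j)},\ldots,c_m^{(j)}\text{ is positive and log concave}\}.
\end{align*}
The Schur positivity theorem \cite[Theorem 1.6(a)]{B} says that $w_j\ge q_j$, assuming $q_{n-2}>1$ if $j=n-2$. We know of no later extension of this range. Higher resonance has since been studied in \cite{De,DU}, and positivity of a different family of Schur classes of matroids in \cite{LS}. Our main result gives the asymptotically exact range.

\begin{thm}\label{thmSharp}
Fix $j\ge1$. Along any sequence of arrangements with $q_{j-1}\to\infty$,
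$$
\frac{w_j}{b_j}\to
\begin{cases}1/j& j\text{ odd},\\ 1& j=2,\\ 2/(j-1)& j\ge4\text{ even},\end{cases}
\qquad
\frac{L_j}{b_j}\to
\begin{cases}1/j& j\text{ odd},\\ 1/(j-1)& j\text{ even}.\end{cases}
$$
\end{thm}

The hypothesis holds whenever the earlier range $q_j$ tends to infinity, and in particular whenever $n\to\infty$. It cannot be weakened to $d\to\infty$, see \ref{subsHyp}. The order of magnitude of $w_j$, however, can be found for all arrangements. Write $\lambda'$ for the transpose of $\lambda$.

\begin{thm}\label{thmAll}
Let $0<j<n-1$.

\noindent (a) We have $s_\lambda>0$ whenever
$$\lambda_1+\lambda_1'-1\le \frac{c_1^{(j)}}{66(j+1)}.$$

\noindent (b) There is an absolute constant $A$ such that
$$\frac{c_1^{(j)}}{66(j+1)}<w_j\le A\,j^4c_1^{(j)}.$$
\end{thm}

Part (a) restricts only the largest hook of $\lambda$, so it also covers many partitions of weight much larger than $w_j$. The next statement compares the new range with the old one.

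\begin{cor}\label{corProduct}
There are $\delta_j,\delta_j'>0$, depending only on $j$, such that
$$Aj^4b_j\ \ge\ w_j\ \ge\ \delta_jb_j\ \ge\ \delta_j'\,q_0q_1\cdots q_{j-1}\ \ge\ \delta'_j(d-1)(q_j)^{j-1}.$$
\end{cor}

We also answer \cite[Question 3.8]{B}: the assumption $q_{n-2}>1$ is always satisfied.

\begin{prop}\label{propCodim}
For $0<j<n-1$ we have $q_j\ge n-j$. Equality occurs for every $n$ and $j$.
\end{prop}

Section 2 collects facts on Schur polynomials and Tutte polynomials. Section 3 contains the proofs. Theorem \ref{thmAll} comes from a criterion for total positivity of Toeplitz matrices, proved with Pad\'e approximants. Theorem \ref{thmSharp} comes from viewing the Giambelli determinant as a perturbed Cauchy determinant. Section 4 gives examples and says what is left open.

\section{Preliminaries}

\subsection{Schur polynomials.}
For a real power series $F=\sum f_iz^i$ with $f_0=1$, put $s_\lambda(F)=\det(f_{\lambda_i-i+k})$ and $F^*(z)=1/F(-z)$. We use the following facts from \cite[I.3, I.5]{Mac}. First, $s_\lambda(F^*)=s_{\lambda'}(F)$. Second, if $\lambda=(a_1,\ldots,a_s\,|\,a'_1,\ldots,a'_s)$ in Frobenius notation, then
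\begin{equation}\label{eqGiam}
s_\lambda(F)=\det\big(s_{(a_i|a'_l)}(F)\big),\qquad
\sum_{i,l\ge0}s_{(i|l)}(F)z^iy^l=\frac{F(z)F^*(y)-1}{z+y}.
\end{equation}
Third,
\begin{equation}\label{eqBranch}
s_\lambda\Big(\frac{F}{1-rz}\Big)=\sum_{\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\ldots}r^{|\lambda|-|\mu|}s_\mu(F).
\end{equation}

From now on $r=j+1$, and $p$ is the largest even integer $\le r$. We write
$$\epsilon_k=(-1)^{k+1}b_{r-k},\qquad C(z)=c_z^{(j)}=\prod_{k=1}^r(1-kz)^{-\epsilon_k},\qquad c_i=c_i^{(j)}.$$

\subsection{Tutte polynomials.}
For a nonempty matroid $M$ let $G_M(x)=T_M(x,0)/x=\sum g_lx^l$. Its coefficients are non-negative. The next lemma and its proof are close to the relative bounds of Swartz \cite[Section 5]{Sw}. Inequalities between polynomials are coefficientwise.

\begin{lem}\label{lemTutte}
If $M$ is connected of rank $r+1\ge1$, then
$$G_M\le g_0(1+x)^r,\qquad G_M-g_0\le g_1x(1+x)^{r-1}.$$
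\end{lem}
\begin{proof}
We use induction on the number of elements. We may assume that $M$ is simple and $r\ge1$.

Suppose that some $M/e$ is disconnected. Then $M$ is a parallel connection of two smaller connected matroids \cite[7.1]{Ox}, and $G_M$ is the product $G'G''$ of their polynomials \cite{Br}. The first inequality follows. So does the second, because
$$G_M-g_0=G'(G''-g_0'')+g_0''(G'-g_0').$$

Suppose now that every $M/e$ is connected. If some $M\backslash e$ is connected, use $G_M=G_{M\backslash e}+G_{M/e}$. Otherwise $M$ is minimally connected, so it has a cocircuit $\{e,f\}$ by a theorem of Murty, see \cite[4.3]{Ox}. With $N=M/e\backslash f$, deletion-contraction gives $G_M=G_{M/e}+xG_N$ and $G_N\le G_{M/e}$. Hence
$$G_M\le(1+x)G_{M/e},\qquad G_M-g_0\le(1+x)(G_{M/e}-g_0)+G_N(0)x .$$
The last inequality is an equality in degree one, and the claims follow by induction.
\end{proof}

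A generic section of $D$ of dimension $j+2$ is indecomposable and has the same $b_0,\ldots,b_{j+1}$, see \cite[2.2]{B}. Let $g_0,\ldots,g_r$ be the coefficients for its matroid. Then $g_r=1$ and $b_{r-k}=\sum_l\binom lkg_l$. Partial fractions give
\begin{equation}\label{eqLog}
\frac{C'(z)}{C(z)}=\sum_{k=1}^r\frac{k\epsilon_k}{1-kz}=\sum_{l=1}^r\frac{l!\,g_l\,(-z)^{l-1}}{(1-z)(1-2z)\cdots(1-lz)} .
\end{equation}
In particular $c_1=g_1$, and Lemma \ref{lemTutte} says that
\begin{equation}\label{eqg}
l!\,g_l\le l\,c_1\prod_{i=1}^{l-1}(r-i)\qquad(1\le l\le r).
\end{equation}
From this and the formula for $b_{r-k}$ we get
\begin{equation}\label{eqb}
1\le c_1\le b_j\le r2^jc_1,\qquad b_1\le2rc_1,\qquad b_{i-1}\le rb_i\quad(1\le i\le r).
\end{equation}

\section{Proofs}

\subsection{A criterion for total positivity.}
The algebraic identities in the next proof are classical properties of the Pad\'e table \cite{Gr}. For the use of three-term recurrences to locate zeros of Pad\'e approximants, compare \cite{SV}.

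\begin{prop}\label{propCrit}
Let $F$ be a real power series with $F(0)=1$, holomorphic and without zeros on $|z|\le R$. If $\re(F'/F)\ge6h/R$ on $|z|=R$, then $s_\lambda(F)>0$ whenever $\lambda_1+\lambda_1'-1\le h$.
\end{prop}
\begin{proof}
Rescale so that $R=1$. Let $T_{\ell,m}=s_{(m^\ell)}(F)$, which is $1$ if $\ell m=0$. Fekete's lemma \cite[Chapter 2]{Pi} says that the maximal minors of an $\ell\times(\ell+m)$ matrix are positive if, for each $i\le\ell$, all minors on the first $i$ rows and $i$ consecutive columns are positive. Applied to $(f_{k-i})$ with $\ell=\lambda_1'$ and $m=\lambda_1$, it reduces the problem to rectangles. We prove by induction on $\ell+m$ that, for $\ell,m\ge1$ with $\ell+m-1\le h$,
\begin{equation}\label{eqInd}
T_{\ell,m}>0,\qquad \alpha_{\ell,m}:=\frac{T_{\ell-1,m}T_{\ell,m-1}}{T_{\ell,m}T_{\ell-1,m-1}}\le\frac13 .
\end{equation}

Let $\ell,m\ge0$ and $N=\ell+m\le h-1$. We prove (\ref{eqInd}) for $(\ell+1,m+1)$. Put
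$$P_{\ell,m}=\sum_{k=0}^ms_{(m^\ell,k)}(F)z^k,\qquad Q_{\ell,m}=\sum_{i=0}^\ell s_{(m^\ell)+(1^i)}(F)(-z)^i .$$
Expanding the determinant $s_{(m^\ell,k)}$ along its last row gives
\begin{equation}\label{eqPade}
FQ_{\ell,m}=P_{\ell,m}+(-1)^\ell T_{\ell+1,m+1}z^{N+1}+O(z^{N+2}).
\end{equation}

We first show that the zeros of $P_{\ell,m}$ and $Q_{\ell,m}$ lie in $|z|\le2/3$. Passing to $F^*$ exchanges the two polynomials, up to $z\mapsto-z$, so it suffices to treat $Q_{\ell,m}$. For $i\le\ell$ let $Q_i=(-1)^iQ_{i,m}/T_{i,m+1}$. This is the unique monic polynomial of degree $i$ such that $FQ_i$ has no terms of degrees $m+1,\ldots,m+i$. Put $\alpha_i=\alpha_{i,m+1}$. For $i<\ell$ we have
\begin{equation}\label{eqRec}
Q_{i+1}=(z-\alpha_{i+1})Q_i+\theta_i\alpha_izQ_{i-1},\qquad
\theta_i=\frac{T_{i+1,m}T_{i-1,m}}{T_{i,m}^2},
\end{equation}
where the last term is absent for $i=0$. Indeed, $Q_{i+1}-(z-\alpha_{i+1})Q_i$ vanishes at $0$, and by uniqueness it is a multiple of $zQ_{i-1}$. The multiple is found from the coefficient of $z^m$ in $FQ_i$, which is $(-1)^iT_{i+1,m}/T_{i,m+1}$.

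We have $0<\theta_i\le1$. This is clear for $m=0$, and otherwise follows from the Desnanot-Jacobi identity
$$T_{i,m}^2=T_{i+1,m}T_{i-1,m}+T_{i,m+1}T_{i,m-1}.$$
Fix $|z|>2/3$, and put $x_0=0$ and $x_i=\alpha_iQ_{i-1}(z)/Q_i(z)$. Then (\ref{eqRec}) reads $x_{i+1}=1/(y-1)$, where $y=z(1+\theta_ix_i)/\alpha_{i+1}$. If $\re x_i\ge-1/2$, then $|y|>1$. Hence $Q_{i+1}(z)\ne0$ and $\re x_{i+1}>-1/2$. This proves the claim about zeros.

Now let $P,Q$ be the monic multiples of $P_{\ell,m},Q_{\ell,m}$, and let $z_1,\ldots,z_N$ be the zeros of $PQ$. Put
$$\phi=\frac{F'}F+\frac{Q'}Q-\frac{P'}P,\qquad \Psi=\frac{\phi PQ}{z^N}.$$
By (\ref{eqPade}), $\Psi$ is holomorphic on $|z|\le1$ and
$$\Psi(0)=(N+1)\frac{T_{\ell+1,m+1}T_{\ell,m}}{T_{\ell+1,m}T_{\ell,m+1}} .$$
On the unit circle $\re\phi\ge6h-3N\ge3h$, so $\Psi$ has there the continuous logarithm $\log\phi+\sum\log(1-z_k/z)$. By the argument principle $\Psi$ has no zeros in the disc, and this logarithm extends holomorphically. Its value at $0$ is its mean over the circle, which equals the mean of $\log\phi$. This mean is real by symmetry, and is at least $\log 3h$. Thus $\Psi(0)\ge3h\ge3(N+1)$, which proves (\ref{eqInd}).
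\end{proof}

\subsection{Bounds for all arrangements.}

\begin{proof}[Proof of Theorem \ref{thmAll}]
(a) Let $|z|=R=1/(6j+2)$. By (\ref{eqg}),
$$l!\,g_l\prod_{i=2}^l\Big|\frac z{1-iz}\Big|\le l\,c_1\prod_{i=2}^l\frac{j+2-i}{6j+2-i}\le l\,6^{1-l}c_1 .$$
Since $\sum_{l\ge2}l\,6^{1-l}=11/25$, formula (\ref{eqLog}) gives
$$R\,\re\frac{C'}C\ge c_1\Big(\frac1{6j+3}-\frac{11}{25(6j+1)}\Big)\ge\frac{c_1}{11(j+1)} .$$
The last inequality is equivalent to $24j^2+236j\ge163$. Now apply Proposition \ref{propCrit}.

(b) The lower bound follows from (a). For the upper bound let $R=1/(p-\frac12)$. On $|z|=R$, (\ref{eqLog}) and (\ref{eqg}) give
$$\Big|\frac{zC'}C\Big|\le c_1\sum_{l=1}^r\frac l{|p-\frac12-l|}\ \prod_{s=1}^r\frac s{|s-\frac32|}=O(c_1r^{5/2}\log r).$$
Let $J=\prod_{k<p}(1-kz)^{-\epsilon_k}$. The omitted factors of $C$ contribute $O(rb_1)=O(r^2c_1)$ to $zC'/C$. So $|zJ'/J|\le\Lambda$ on the circle, with $\Lambda=O(r^3c_1)$. Since $J$ has no zeros or poles in $|z|\le R$, the Schwarz lemma gives $|\log J|\le\Lambda$ there. Consider
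$$E(z)=(1+pz)^{b_{r-p}-1}C^*(z)=\frac{(1+rz)^{r-p}}{(1+pz)J(-z)} .$$
Its only singularity in $|z|\le R$ is a simple pole at $-1/p$. By the residue theorem its $m$-th coefficient is $\rho(-p)^m+\rho_m$, where $\rho$ is real, $|\rho|\ge e^{-\Lambda}/p$, and $|\rho_m|\le6pe^\Lambda R^{-m}$. Since $pR\ge e^{1/(2p)}$, the coefficients alternate in sign for $m>2p(2\Lambda+\log(6p^2))$.

Thus $E$, and therefore $C^*$, has a negative coefficient in degree $O(r^4c_1)$. The coefficients of $C^*$ are the Schur polynomials $s_{(1^m)}$.
\end{proof}

\subsection{Resonance and the growth of Betti numbers.}

\begin{proof}[Proof of Proposition \ref{propCodim}]
We use a dimension count in the style of Green-Lazarsfeld \cite{GL}. Let $X$ be the wonderful compactification of $U$, and let $\Omega^i$ be its sheaves of logarithmic forms. Then $H^0(X,\Omega^i)=H^i(U)$ and the higher cohomology vanishes \cite{ESV}. The bundle $\Omega^1$ is globally generated, by the logarithmic Euler sequence \cite[Theorem 8.8]{BEST}. Its top Chern class has degree $\pm\chi(U)\ne0$. Hence
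$$Z=\{(x,[v])\in X\times\bP(H^1(U))\mid v(x)=0\}$$
is irreducible of dimension $d-2$, and maps onto $\bP(H^1(U))=\bP^{d-2}$.

If the zero locus of $v$ has codimension $>j$, then the Koszul complex $(\Omega^\bullet,v\wedge\cdot)$ is exact in degrees $\le j$. Its hypercohomology is $H^\bullet(H^\bullet(U),v\cup\cdot)$, so $v\notin R^j(U)$. Therefore the fibers of $Z$ over $\bP(R^j(U))$ have dimension at least $n-1-j>0$. Their union is a proper closed subset of $Z$. If it is nonempty, then
$$\dim\bP(R^j(U))+n-1-j\le d-3,$$
that is, $q_j\ge n-j$. If it is empty, then $q_j=d-1\ge n$.

For equality take $U=U'\times U''$. Here $U'$ is an arrangement complement of dimension $j$ with $\chi(U')\ne0$, and $U''$ is the complement of $n-j+1$ generic hyperplanes in $\bP^{n-1-j}$. By the K\"unneth formula $R^j(U)$ contains $H^1(U')$, which has codimension $n-j$.
\end{proof}

Regard $D$ as a set of $d$ points in the dual projective space. Consider unions of positive-dimensional projective subspaces whose dimensions add up to at most $i$. Let $m_i$ be the least number of points of $D$ outside such a union, so that $d=m_0\ge m_1\ge\ldots$. Lund \cite[Theorem 2]{Lu} proved the following, with positive constants depending only on $j$. If $m_{j-1}$ exceeds a constant, then the number of flats of rank $j$ is at least a constant times $m_0m_1\cdots m_{j-1}$.

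\begin{prop}\label{propGrowth}
The ratio $b_j/(q_{j-1}b_{j-1})$ is bounded below by a positive constant depending only on $j$.
\end{prop}
\begin{proof}
Since $b_1=q_0$, assume $j\ge2$. Choose a union realizing $m_i$, and assign each point in it to one of its subspaces. Let $V_i\subset H^1(U)$ be spanned by the forms $d\log(f/f')$, where $f,f'$ are equations of hyperplanes assigned to the same subspace. Then $V_i$ has codimension at most $m_i+i$. These forms are pulled back from a variety of dimension at most $i$, so any product of $i+1$ of them is zero. Subspaces of this kind are studied in \cite{CDFV}.

Choose an ordered basis of $H^1(U)$ in which each $V_i'=V_i\cap\ldots\cap V_{j-2}$, $0\le i\le j-2$, is spanned by an initial segment. In a nonzero increasing monomial of degree $j-1$, the $(i+1)$-st factor lies outside $V_i'$. Since $H^\bullet(U)$ is generated in degree one,
\begin{equation}\label{eqUp}
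b_{j-1}\le\prod_{i=0}^{j-2}j(m_i+j).
\end{equation}

Next we show that $q_{j-1}\le m_{j-1}+2j$. Otherwise $V_{j-1}$ contains a $j$-dimensional subspace $W$ meeting $R^{j-1}(U)$, and hence all lower resonance varieties, only in $0$. On $\bP(W)$ the complex with terms $H^k(U)\otimes\cO(k-j)$, $0\le k\le j$, is then exact for $k<j$. Let $\mathcal I$ be the image of its last map. The sheaves $\cO(-1),\ldots,\cO(1-j)$ have no cohomology, so $H^0(\mathcal I)\cong H^{j-1}(\cO(-j))$. The Koszul complex $\bigwedge^kW\otimes\cO(k-j)$ maps to our complex, by the identity for $k=0$. Thus $\bigwedge^jW$ maps isomorphically onto $H^0(\mathcal I)\subset H^j(U)$. This contradicts $W\subset V_{j-1}$.

The number $b_j+b_{j-1}$ is the sum of the absolute values of the M\"obius function over the flats of rank $j$, so it is at least their number. For large $q_{j-1}$ the claim now follows from Lund's theorem and (\ref{eqUp}). For bounded $q_{j-1}$ it follows from (\ref{eqb}).
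\end{proof}

\begin{proof}[Proof of Corollary \ref{corProduct}]
Combine Theorem \ref{thmAll}(b) with (\ref{eqb}), and apply Proposition \ref{propGrowth} to the indices $1,\ldots,j$.
\end{proof}

\subsection{Positivity in the sharp range.}
Fix $j$ and a sequence as in Theorem \ref{thmSharp}, and put $b=b_j=\epsilon_1$. By Proposition \ref{propGrowth} and (\ref{eqb}),
$$b\to\infty,\qquad \epsilon_k=o(b)\quad\text{for }k\ge2 .$$
Put
$$\xi=\frac1{p-1},\qquad K(z)=\prod_{k=1}^p(1-kz)^{-\epsilon_k}=\sum\gamma_iz^i .$$
Thus $C=K$ for odd $j$, and $C=K/(1-rz)$ for even $j$. Uniformly on compact sets avoiding $1,\frac12,\ldots,\frac1p$,
\begin{equation}\label{eqK}
|K(z)|=|1-z|^{-b}e^{o(b)} .
\end{equation}
For $1\le k\le p$, let $u_k(i)$ and $v_k(i)$ be the coefficients of $z^i$ in $K/(1-kz)$ and $K^*/(1+kz)$. Multiply the second identity of (\ref{eqGiam}) by $z+y$ and apply $z\partial_z+y\partial_y$. This gives
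\begin{equation}\label{eqHook}
(i+l+1)\,s_{(i|l)}(K)=\sum_{k=1}^pk\epsilon_k\,u_k(i)v_k(l).
\end{equation}
The term $k=1$ alone would make the Giambelli matrix a rescaled Cauchy matrix. The next two lemmas control the other terms.

\begin{lem}\label{lemInterp}
Let $0\le x_0<\xi$. There are $c>0$ and a disc $\Delta\subset\bC$ centered at $x_0$ such that, for large $b$,
$$u_1(i)>0,\qquad \frac{u_k(i)}{u_1(i)}=f_k(i/b)+O(e^{-cb})\qquad(i\ge0,\ i/b\in\Delta).$$
Here the $f_k$ depend on the arrangement, are holomorphic and uniformly bounded on $\Delta$, and are real on the real axis. The same holds for the $v_k$ if $0\le x_0<\min\{1,2\xi\}$.

Moreover, if $i/b\to x_0\in(0,\xi)$ and $t=x_0/(1+x_0)$, then
$$u_1(i)=(1-t)^{-b}t^{-i}e^{o(b)}.$$
\end{lem}
\begin{proof}
Let first $x_0=0$. From the formula for $K'/K$ we get
$$i\,u_k(i)=ik\,u_k(i-1)+\sum_ll\epsilon_l\,u_l(i-1),\qquad u_k(0)=1 .$$
So the vector $(u_k/u_1)_{k\ge2}$ at $i$ is obtained from the one at $i-1$ by the map $\Theta_{i/b}$, where
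$$\Theta_x(f)_k=\frac{\sigma(f)+kxf_k}{\sigma(f)+x},\qquad\sigma(f)=1+\sum_{l\ge2}\frac{l\epsilon_l}bf_l .$$
For $|x|\le1/(10p)$ and large $b$, $\Theta_x$ preserves the polydisc $|f_k|\le2$, and its denominator has positive real part. This gives $u_1(i)>0$. The map $\Theta_0$ is constant, with value $(1,\ldots,1)$. Hence, with $N=\lfloor b/(20p)\rfloor$, the function
$$f(x)=\Theta_x\circ\Theta_{x-1/b}\circ\cdots\circ\Theta_{x-N/b}(1,\ldots,1),\qquad|x|<1/(20p),$$
interpolates the ratios exactly. For the $v_k$, replace $\Theta_x$ by $\Theta_{-x}$.

Let now $x_0>0$. We compute $u_k(i)$ by Cauchy's formula on the circle $|z|=t=x_0/(1+x_0)<1/p$. The limiting phase is $S(z)=-\log(1-z)-x_0\log z$. It satisfies $S'(t)=0<S''(t)$, and $\re S$ attains its maximum on the contour only at $t$.

For $v_k(i)$ we have $S(z)=\log(1+z)-x_0\log z$ and $t=x_0/(1-x_0)$. As contour take the boundary of the region obtained from $|z|<t$ by removing small discs around $-\frac12,\ldots,-\frac1p$. It has the same properties provided that $\re S(-1/k)<S(t)$ for $2\le k\le p$. The worst case is $k=p$, so we need
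$$-x_0\log x_0-(1-x_0)\log(1-x_0)-x_0\log p-\log(1-1/p)>0 .$$
The left side is concave in $x_0$ and positive at $0$. If $p=2$, it vanishes at $1$. If $p\ge4$, its value at $2\xi$ is
$$\frac1{p-1}\log\Big(\frac14\Big(1+\frac3{p-3}\Big)^{p-3}\Big)\ge0 .$$
So the inequality holds in the stated range.

The rest is the same in both cases, and we write it for $u_k$. Let $I_k(x)$ be the part of the Cauchy integral over a short fixed arc symmetric about $t$, with $i$ replaced by $bx$, $x\in\bC$. For $x$ near $x_0$ and large $b$, the phase $S_x=b^{-1}\log K-x\log z$ is a small holomorphic perturbation of $S$ near the arc. Let $t_x$ be its critical point near $t$. The saddle point method gives, uniformly on a small disc $\Delta$,
$$I_k(x)=\frac{e^{bS_x(t_x)}}{t_x\sqrt{2\pi bS_x''(t_x)}}\cdot\frac{1+o(1)}{1-kt_x} .$$
After shrinking $\Delta$, the rest of the contour contributes $O(e^{-cb})|I_1(i/b)|$. All the claims follow, with $f_k=I_k/I_1$.
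\end{proof}

To a nonempty partition $\mu=(a_1,\ldots,a_s\,|\,a_1',\ldots,a_s')$ with $|\mu|\le2b$ we attach the points
$$x_i=(a_i+\tfrac12)/b,\qquad y_l=-(a_l'+\tfrac12)/b .$$
Then $\sum(x_i-y_i)\le2$ and $s\le\sqrt{2b}$.

\begin{lem}\label{lemCauchy}
Suppose that these points stay in a fixed compact subset of an open set $\Omega\subset\bC$. Let $\psi$ be holomorphic on $\Omega^2$ and real at real points, with $\sup|\psi|\to0$ as $b\to\infty$. Then, for fixed $c>0$ and large $b$, a real matrix with entries
$$\frac{1+\psi(x_i,y_l)}{x_i-y_l}+O(e^{-cb})$$
has positive determinant, and its inverse has norm at most $e^{o(b)}$.
\end{lem}
\begin{proof}
Divide the $i$-th row by $1+\psi(x_i,x_i)$. The matrix becomes $M+\Phi+O(e^{-cb})$, where $M=(1/(x_i-y_l))$, $\Phi=(\phi(x_i,y_l))$, and
$$\phi(u,v)=\frac{\psi(u,v)-\psi(u,u)}{(u-v)(1+\psi(u,u))} .$$
After shrinking $\Omega$, the function $\phi$ is holomorphic on $\Omega^2$ and its supremum norm $\|\phi\|$ tends to $0$.

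By Cauchy's determinant formula, $\det M>0$. By the same formula, each entry of $M^{-1}$ is a quotient of products of $O(s)$ differences of our points. These differences have absolute value between $1/b$ and $2$. So $\|M^{-1}\|\le e^{O(\sqrt b\log b)}$. Applied to $M$ bordered by one row and one column, the formula also gives
$$\sum_{i,l}\frac{(M^{-1})_{li}}{(u-y_l)(v-x_i)}=\frac{\Pi(v)/\Pi(u)-1}{u-v},\qquad \Pi(u)=\prod_i\frac{u-y_i}{u-x_i} .$$
At distance at least $\delta$ from all the points we have $|\Pi|^{\pm1}\le e^{2/\delta}$, because $\sum(x_i-y_i)\le2$. Integrating over two fixed disjoint cycles in $\Omega$, each surrounding the compact set, we obtain
$$\Big|\sum_{i,l}g(y_l)(M^{-1})_{li}f(x_i)\Big|\le\Lambda\|f\|\,\|g\|$$
for all bounded holomorphic $f,g$ on $\Omega$. The constant $\Lambda$ does not depend on $b$ or $\mu$.

By induction on $k$, $\Phi(M^{-1}\Phi)^k$ is the matrix of values of a holomorphic function on $\Omega^2$ of norm at most $\Lambda^k\|\phi\|^{k+1}$. So for large $b$ and $0\le\tau\le1$, the series
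$$(M+\tau\Phi)^{-1}=M^{-1}-\tau M^{-1}\Big(\sum_{k\ge0}\Phi(-\tau M^{-1}\Phi)^k\Big)M^{-1}$$
converges and has norm at most $e^{o(b)}$. By continuity in $\tau$, $\det(M+\Phi)>0$. Adding an exponentially small matrix changes neither conclusion.
\end{proof}

\begin{prop}\label{propK}
Fix $0<x<\xi$ and $0<y<\min\{1,2\xi\}$. For large $b$ we have $s_\mu(K)>0$ for all $\mu$ with $|\mu|\le2b$, $\mu_1\le xb$ and $\mu_1'\le yb$. Moreover, uniformly in such nonempty $\mu$, the matrix
$$\Gamma_\mu=\Big(\frac{s_{(a_i|a_l')}(K)}{u_1(a_i)v_1(a_l')}\Big)_{i,l}$$
satisfies $\|\Gamma_\mu^{-1}\|\le e^{o(b)}$.
\end{prop}
\begin{proof}
It suffices to show that every sequence of such partitions, with $b\to\infty$, has a subsequence on which the claims hold. At most $2/\delta$ of the points $x_i,y_l$ have absolute value $\ge\delta$. So we may assume that these sets of points converge, in the Hausdorff metric, to a compact set with no accumulation point other than $0$.

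Cover the limit set by finitely many disjoint discs, one centered at $0$ and the others at points of the set. Take them small enough for Lemma \ref{lemInterp}, and let $\Omega$ be their union. After a shift by $1/(2b)$ and a change of sign, that lemma provides uniformly bounded holomorphic functions $f_k,\tilde f_k$ on $\Omega$ with
$$\frac{u_k(a_i)}{u_1(a_i)}=f_k(x_i)+O(e^{-cb}),\qquad\frac{v_k(a'_l)}{v_1(a'_l)}=\tilde f_k(y_l)+O(e^{-cb}).$$
Here we set $f_k=0$ on the discs with negative center, and $\tilde f_k=0$ on those with positive center. By (\ref{eqHook}), Lemma \ref{lemCauchy} applies to $\Gamma_\mu$, with a smaller $c$ and with
$$\psi(u,v)=\sum_{k\ge2}\frac{k\epsilon_k}bf_k(u)\tilde f_k(v).$$
Since $u_1(a_i)$ and $v_1(a_l')$ are positive, (\ref{eqGiam}) gives $s_\mu(K)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSharp}, lower bounds]
By (\ref{eqBranch}), the positivity in Proposition \ref{propK} also holds with $C$ in place of $K$. Hence $\liminf w_j/b\ge\xi$. Using the partitions $(i)$ and $(i,i)$ we also get $\liminf L_j/b\ge\xi$. It remains to prove that $\liminf w_j/b\ge2\xi$ for even $j\ge4$.

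Fix $1/j<x<x'<\xi$. Put $m=\lfloor xb\rfloor$ and $t=x/(1+x)$, so that $1/r<t<1/p$. Let $|\lambda|\le2xb$. Then $\lambda_2\le m$, and we may assume $\lambda_1>m$. In the sum (\ref{eqBranch}) for $s_\lambda(C)$, write $\mu=(m',\nu)$ and fix $\nu$. The terms with $m'\le x'b$ are positive by Proposition \ref{propK}, and they include the term $m'=m$.

Let $m'>x'b$. The Giambelli matrices of $(m',\nu)$ and $(m,\nu)$ differ only in the first row. Use Cramer's rule, the bound on $\Gamma_{(m,\nu)}^{-1}$, formula (\ref{eqHook}), and the boundedness of $v_k/v_1$. We get
$$\frac{|s_{(m',\nu)}(K)|}{s_{(m,\nu)}(K)}\le e^{o(b)}\max_k\frac{|u_k(m'-1)|}{u_1(m-1)}\le e^{o(b)}t^{m-m'} .$$
The second inequality follows from Cauchy's estimate on $|z|=t$ and the last part of Lemma \ref{lemInterp}. So the absolute values of the terms with $m'>x'b$ add up to at most $e^{o(b)}(rt)^{-(x'-x)b}$ times the term $m'=m$. This factor tends to $0$, uniformly in $\lambda$ and $\nu$. Hence $s_\lambda(C)>0$.
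\end{proof}

\subsection{The failure of positivity.}
For $j=2$ we use an exact bound, valid for every arrangement.

\begin{lem}\label{lemTwo}
We have $w_2\le b_2-b_1+3$.
\end{lem}
\begin{proof}
Put $\beta=b_2-b_1+1$. Since $c_1^{(2)}=b_2-2b_1+3\ge1$, we have $\beta\ge d-2$. Let $e_i=s_{(1^i)}$ be the coefficients of $C^*(z)=(1+z)^{b_2}(1+3z)(1+2z)^{-b_1}$. The substitution $z=-y/(1+y)$ in Cauchy's formula shows that $(-1)^ie_i$ is the coefficient of $y^i$ in $(1+y)^{i-1-\beta}c_y^{(1)}$. Hence
$$e_{\beta+1}=(-1)^{\beta+1}c^{(1)}_{\beta+1},\qquad e_{\beta+2}=(-1)^\beta\big(c^{(1)}_{\beta+1}+c^{(1)}_{\beta+2}\big).$$
Now $c_i^{(1)}=\binom{d-3+i}i\big(1-\frac i{d-2}\big)$ is negative for $i>d-2$. So one of $e_{\beta+1}$ and $e_{\beta+2}$ is negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSharp}, upper bounds]
Fix $x>\xi$ and put $m=\lfloor xb\rfloor$. Choose $R$ with $1/p<R<\min\{\xi,x/(1+x)\}$. Then $K$ is holomorphic on $|z|\le R$, and $(1-t)^{-1}t^{-x}$ is decreasing on $(0,R]$. By (\ref{eqK}) and Cauchy's estimate on $|z|=R$, there is $c>0$ such that, for large $b$,
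\begin{equation}\label{eqTail}
\sum_{i>m}|\gamma_i|t^i\le e^{-cb}(1-t)^{-b}\qquad\text{for }t=1/p\text{ and }t=1/r .
\end{equation}
Put $\eta=e^{-cb}(1-1/p)^{-b}$. We claim that, for large $b$,
\begin{equation}\label{eqNeg}
\gamma_ip^{-i}<-\eta\quad\text{for some }1\le i\le m .
\end{equation}
Otherwise, since $\sum\gamma_ip^{-i}=K(1/p)=0$, we would have $\sum|\gamma_i|p^{-i}\le2(m+2)\eta$. But this sum is at least $K(t)=(1-t)^{-b}e^{o(b)}$ for every fixed $t\in(0,1/p)$. For $t$ close to $1/p$ this is a contradiction.

For odd $j$ we have $c_i=\gamma_i$, so (\ref{eqNeg}) gives $w_j\le m$ and $L_j\le m$.

Let $j$ be even. Then $c_i=r^i\sum_{k\le i}\gamma_kr^{-k}$. By (\ref{eqK}) and (\ref{eqTail}), $c_i\sim r^iK(1/r)$ for $i=m,m+1$. So $c_{m+1}>pc_m>0$ for large $b$. Suppose that
$$s_{(m,i)}=c_mc_i-c_{m+1}c_{i-1}=c_m\gamma_i-\gamma_{m+1}c_{i-1}$$
is non-negative for all $1\le i\le m$. The first expression gives $c_i\ge pc_{i-1}>0$, hence $c_{i-1}/c_m\le p^{i-1-m}$. The second then gives
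$$\gamma_ip^{-i}\ge-|\gamma_{m+1}|p^{-m-1}\ge-\eta,$$
contradicting (\ref{eqNeg}). So some $s_{(m,i)}$ is negative. Therefore $w_j\le2m$ and $L_j\le m$.

Letting $x\to\xi$ gives all the required upper bounds except the one for $w_2$, which follows from Lemma \ref{lemTwo}.
\end{proof}

\section{Remarks on the range}

\subsection{Examples.}
For a generic arrangement, $q_j=d-1$ and $b_j=\binom{d-1}j$. As $d\to\infty$, Theorem \ref{thmSharp} gives
$$w_2\sim d^2/2,\qquad w_3\sim d^3/18,\qquad w_4\sim d^4/36,$$
whereas the bound of \cite{B} is $d-1$ in each case. Here $c_1^{(j)}\sim b_j$, so the lower bound in Theorem \ref{thmAll} is optimal up to the constant $66$. The upper bound needs some positive power of $j$. Indeed, for the generic arrangement with $d=n+1$ and $j=n-2$, we have $c_1^{(j)}=1$ and $w_j\ge q_j=j+2$.

\subsection{The hypothesis of Theorem \ref{thmSharp}.}\label{subsHyp}
Let $U$ be the product of three affine lines, punctured at $m\ge2$, $2$ and $2$ points. This is the complement of an indecomposable arrangement with $n=4$, $d=m+5$, $b_1=m+4$ and $b_2=4m+4$. Lemma \ref{lemTwo} gives $w_2\le\frac34b_2$. So the limits in Theorem \ref{thmSharp} can fail if one assumes only $d\to\infty$.

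When $q_{j-1}$ stays bounded, we have determined $w_j$ only up to constants depending on $j$. When $j$ varies, the two bounds of Theorem \ref{thmAll}(b) differ by a factor $O(j^5)$.

\subsection{Log concavity.}
The series $c_t^{(j)}$ has a pole at $t=1$. The statements on vanishing and log concavity in \cite[Theorem 1.6(b)-(d)]{B} should therefore be read modulo $t^{q_j}$. The number $L_j$ refers to the untruncated series. Theorem \ref{thmAll}(a) gives $L_j\ge\lfloor c_1^{(j)}/(66(j+1))\rfloor$ for every arrangement.

\subsection{Matroids.}
Realizability was used only in Propositions \ref{propCodim} and \ref{propGrowth}. With truncations in place of generic sections, Theorem \ref{thmAll} holds for all connected simple matroids. So does Theorem \ref{thmSharp}, with the hypothesis $b_j/b_{j-1}\to\infty$ in place of $q_{j-1}\to\infty$.

\end{document}
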